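\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\fuc{Fu\v c\'\i k\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Om{\Omega}
\newcommand\pOm{\partial\Omega}
\newcommand\cOm{\overline\Omega}
\newcommand\ep{\varepsilon}
\newcommand\ka{\kappa}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\be{\beta}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\dist{\operatorname{dist}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[Solvability across the \fuc spectrum]
{Solvability of Neumann problems with jumping nonlinearities across the \fuc spectrum}
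\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^N$, $N\ge3$, be any smooth bounded domain. We consider
\[
-\Delta u-bu^++au^-=f(x,u)\quad\text{in }\Om,\qquad
\partial_nu=0\quad\text{on }\pOm,
\]
where $a>0$ and $f$ is sublinear in $u$. We prove that solvability holds throughout the range $b\ge b_0$, where $b_0$ is locally uniform in $a$ and independent of $f$, in the following sense. Off the \fuc spectrum there is a solution for every $f$. At any point of the spectrum there is a solution if the Landesman-Lazer integrals are non-zero, whatever their signs. Without any such condition, there is a solution after adding almost any constant to $f$. We also show that the spectrum becomes dense in this region as $b\to\infty$. The conclusions at resonance are false in dimension one.

Previous results for arbitrary forcing terms on general domains concern parameters near the diagonal $a=b$, or lying before the first curve of the spectrum which is met on leaving it. Our proof constructs cycles made of about $b^{(N-2)/2}$ spikes, and adjusts their energy by exchanging interior spikes for pairs of boundary spikes.
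\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$ be a bounded, connected open set with $C^\infty$ boundary. This paper concerns the Neumann problem
\begin{gather}
-\Delta u-bu^++au^-=f(x,u),\quad x\in\Om,\label{eq}\\
\partial_nu=0,\quad x\in\pOm,\label{bc}
\end{gather}
where $a,b\in\R$ and $u^\pm:=\max\{\pm u,0\}$. Solutions are weak solutions in $H^1:=H^1(\Om)$. The Carath\'eodory function $f$ will always satisfy the first of the following hypotheses, and sometimes the second.
\begin{itemize}
\item[$(f1)$] For each $\eta>0$ there is $h_\eta\in L^2(\Om)$ with $|f(x,\xi)|\le\eta|\xi|+h_\eta(x)$.
\item[$(f2)$] There is $h_0\in L^2(\Om)$ with $|f(x,\xi)|\le h_0(x)$, and the limits $f_\pm(x):=\lim_{\xi\to\pm\infty}f(x,\xi)$ exist for almost every $x$.
\end{itemize}

The {\em \fuc spectrum} $\Si$ is the set of pairs $(a,b)$ for which
\begin{equation}\label{hom}
-\Delta\varphi=b\varphi^+-a\varphi^-\ \text{ in }\Om,\qquad
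\partial_n\varphi=0\ \text{ on }\pOm
\end{equation}
has a non-trivial solution, called an {\em eigenfunction}. The basic problem of the subject, going back to \fuc \cite{FUC} and Dancer \cite{DAN}, is to decide from the position of $(a,b)$ whether \eqref{eq}-\eqref{bc} is solvable.

For ordinary differential equations the picture is well understood. The spectrum consists of curves. In some of the regions between them the problem is always solvable, while in others (for Dirichlet conditions) it need not be. On the curves one imposes {\em Landesman-Lazer conditions}, which prescribe the signs of the integrals
\[
\mathcal L(\varphi):=\int_\Om\big(f_+\varphi^+-f_-\varphi^-\big)
\]
over the eigenfunctions. For partial differential equations there is no description of $\Si$ far from the diagonal $a=b$, and little is known about solvability there. Our main result covers every point of a half-strip, on every domain.

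\begin{thm}\label{main}
Let $N\ge3$ and $0<a_0<a_1$. There exists $b_0=b_0(\Om,a_0,a_1)$ such that the following hold for all $a\in[a_0,a_1]$, all $b\ge b_0$, and all $f$ satisfying $(f1)$.
\begin{itemize}
\item[(A)] If $(a,b)\notin\Si$, then \eqref{eq}-\eqref{bc} has a solution.
\item[(B)] If $(a,b)\in\Si$, $(f2)$ holds, and $\mathcal L(\varphi)\ne0$ for each eigenfunction $\varphi$, then \eqref{eq}-\eqref{bc} has a solution.
\item[(C)] In all cases, \eqref{eq}-\eqref{bc} with $f$ replaced by $f+s$ has a solution for almost every $s\in\R$.
\end{itemize}
\end{thm}

In (B) the sign of $\mathcal L(\varphi)$ is arbitrary, and may vary with $\varphi$. By (C), the operator in \eqref{eq} has dense range in $L^2(\Om)$ even at resonance. Thus there is no obstruction to solvability of the kind found in the Fredholm alternative, which excludes an open set of forcing terms. The next result shows that the half-strip contains many resonant points, and that solutions are often numerous.

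\begin{thm}\label{second}
Given $\de>0$ and an integer $r\ge1$, the number $b_0$ can be chosen so that, in addition$:$
\begin{itemize}
\item[(A)] $(a+t,b+t)\in\Si$ for some $t\in[0,\de];$
\item[(B)] if $(a,b)\notin\Si$ then, for a dense set of $h\in L^2(\Om)$, the problem \eqref{eq}-\eqref{bc} with $f=h$ has at least $r$ solutions.
\end{itemize}
\end{thm}

\begin{remark}
The condition $a>0$ is necessary: if $a\le0<b$ and $f$ is a positive constant, integrating \eqref{eq} shows that there is no solution.

Parts (B) and (C) of Theorem~\ref{main} are false when $N=1$. Take $\Om=(0,1)$ and $\pi/\sqrt a+\pi/\sqrt b=1$, so that $a\to\pi^2$ as $b\to\infty$, and all solutions of the unforced equation have period $1$. Let $f=h+s$, where $h\ge0$ has integral $1$ and is concentrated near $0$, and $|s|$ is small. Then $\mathcal L(\varphi)\ne0$ for all eigenfunctions. Put $H(x)=\int_0^xf$. If $u$ solves \eqref{eq} with $u'(0)=0$ then, by Gronwall's inequality, $(u,u'+H-1)$ stays within $C\|H-1\|_{L^1}$ of the unforced trajectory starting at $(u(0),-1)$, with $C$ independent of $u(0)$. Hence $u'(1)$ is close to $-1$, and \eqref{bc} fails.

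Our proof does not cover $N=2$, Dirichlet conditions or the $p$-Laplacian. We do not know whether the exceptional set in Theorem~\ref{main}~(C) can be non-empty.
\end{remark}

\subsection{Previous results}

Sign conditions at resonance originate with Landesman and Lazer \cite{LL}. Genoud and Rynne \cite{GR} obtained such conditions at half-eigenvalues of arbitrary order of the one-dimensional Dirichlet $p$-Laplacian. In doing so they removed the restrictions on the location of the resonant point required by earlier variational work. They used a shooting method, which is not available for partial differential equations.

In higher dimensions the general theory is built around the diagonal. We refer to Ben-Naoum, Fabry and Smets \cite{BFS} for degree-theoretic existence and non-existence results, to Perera and Schechter \cite{PS} for the theory in squares determined by neighbouring eigenvalues, and to Mavinga, Morris and Robinson \cite{MMR} for Landesman-Lazer results up to a variationally defined curve. To our knowledge, no previous result gives solvability for arbitrary forcing terms, on a general domain, throughout a region like that in Theorem~\ref{main}.

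The closest work is that of Molle and Passaseo. In \cite{MP1} they found solutions with $k$ peaks of Dirichlet problems with special forcing terms, when $k$ is fixed and the jump is large. In \cite{MP2} they found infinitely many curves of the spectrum asymptotic to the trivial lines; see \cite{MP3} for Neumann conditions. We use the same spike profile, and their idea of minimising over shapes and maximising over positions. Here the forcing term is chosen after $b$, so we have to find a topological property of the unforced functional which holds at every $(a,b)$.

Several other ingredients have a history. Our dual functional is of the type used by Berestycki and Brezis \cite{BB}. Configurations of very many spikes, and comparisons obtained by adding a spike, occur in \cite{LNW,CPS}, and mixed interior and boundary spikes in \cite{GW}. The mod $2$ fundamental class of a space of atomic measures was used by Bahri and Coron \cite{BC}, and such spaces with boundary atoms of half weight are studied in \cite{AKN,AK}. We also use approximate selections in the manner of Cellina \cite{CEL}, and Struwe's monotonicity argument \cite{STR}.

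\section{Preliminary results}

We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Om)$, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\cdot\|_*$ for the norm of $(H^1)^*$. The mass of a non-negative measure $\mu$ on $\cOm$ is $|\mu|$, and measures carry the weak topology. Put $\ep:=(b-a)^{-1/2}$ and
\[
Q(u):=\|\nabla u\|^2-a\|u\|^2,\qquad J(u):=Q(u)-\ep^{-2}\|u^+\|^2.
\]
The critical points of $J$ are the solutions of \eqref{hom}.

Asymptotic statements refer to an arbitrary sequence $\ep\to0$, along which $a\in[a_0,a_1]$ and all other data may vary. We pass to subsequences when convenient. Since the sequence is arbitrary, the error terms are uniform over any family of data satisfying the hypotheses uniformly. Positive constants $c,C$ do not depend on $\ep$ or $a$, except in Section~\ref{concl}.

\subsection{A dual functional}

Write $H^1=\R\oplus V\oplus W$, where $V$ is spanned by the Neumann eigenfunctions with eigenvalues in $(0,a_1+1]$, and $W$ by those with larger eigenvalues. Let $G$ be the inverse of $-\Delta-a$ on $W$, extended by zero on $\R\oplus V$. Then $Q(w)\ge\|w\|^2$ on $W$, and $\|G\rho\|\le\|\rho\|$. For $y\in\R\oplus V$ and $\rho,\si\in L^2(\Om)$ define
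\[
B(\rho,\si):=\ip\rho{G\si}-\ep^2\ip\rho\si,\qquad
\Phi(y,\rho):=Q(y)-2\ip y\rho-B(\rho,\rho).
\]
If $u=y+w$ with $w\in W$, then
\begin{equation}\label{dual}
Q(u)-2\ip u\rho+\ep^2\|\rho\|^2=\Phi(y,\rho)+Q(w-G\rho).
\end{equation}
The left side is convex in $\rho$. Its minimum over $\rho\ge0$ is $J(u)$, attained at $\rho=\ep^{-2}u^+$.

Let $G_0$ be the inverse of the Neumann Laplacian on functions of mean zero, extended by zero on constants. The operators $G-G_0$ map the unit ball of $(H^1)^*$ into a fixed compact subset of $H^1$. We use the following standard properties of the kernels of $G$ and $G_0$. They are continuous off the diagonal of $\cOm\times\cOm$, jointly with $a$, and are bounded by $C|x-y|^{2-N}$. Uniformly as $|x-y|\to0$, each has the form
\begin{equation}\label{green}
\Gamma(x-y)+\Gamma(x-y^*)+o(|x-y|^{2-N}).
\end{equation}
Here $\Gamma$ is the fundamental solution of $-\Delta$, and $y^*$ is the reflection of $y$ in $\pOm$ along the normal. Terms containing $y^*$ are omitted outside a fixed collar of $\pOm$. Finally, a non-negative measure $\nu$ satisfies $\iint G\,d\nu\,d\nu\ge0$, with equality only if $\nu$ has a density in $\R\oplus V$.

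\begin{lemma}\label{pot}
Suppose that non-negative measures $\nu$ converge to an element of $\R\oplus V$. Then$:$
\begin{itemize}
\item[$(a)$] $\inf G\nu\ge-o(1)$, and $G\nu\to0$ in $L^1(\Om)$ and in $L^1(\pOm);$
\item[$(b)$] for any points $x=x(\ep)\in\cOm$, we have $G\nu(x)\to0$ if and only if
\begin{equation}\label{near}
\lim_{r\to0}\limsup_{\ep\to0}\int_{|y-x|<r}|x-y|^{2-N}\,d\nu(y)=0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For small $r$, use a cut-off to write $G=G'+G''$, where $G''$ is continuous, $0\le G'\le C|x-y|^{2-N}$, $G'$ vanishes for $|x-y|>2r$, and $G'\ge c|x-y|^{2-N}$ for $|x-y|<r$. The integrals of $G'(\cdot,y)$ over $\Om$ and $\pOm$ are $O(r^2)$ and $O(r)$ respectively. Since $G$ annihilates the limit of $\nu$, we have $\limsup\|G''\nu\|_\infty\le Cr^2$. All the assertions follow on letting $r\to0$.
\end{proof}

\subsection{Spikes}

Let $B_R\subset\R^N$ be the ball centred at $0$ with first Dirichlet eigenvalue $1$. Define $U(z):=(R/|z|)^{N-2}-1$ for $|z|\ge R$. In $B_R$, let $U$ be the positive first eigenfunction which makes $U\in C^1(\R^N)$. Then $-\Delta U=U^+$ and $\Gamma*U^+=U+1$. Set
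\[
U_x:=U\big((\cdot-x)/\ep\big),\qquad \ka:=\ep^{N-2}\int_{\R^N}U^+.
\]
For $x\in\cOm$, push the probability density $\ka^{-1}\ep^{-2}U_x^+$ forward by the map which fixes $\cOm$ and sends $y\notin\cOm$ to $y^*$. Call the resulting density $\be_x$. It depends continuously on $x$ in $L^2(\Om)$. Put
\[
S\mu:=\int\be_x\,d\mu(x),\qquad K(x,y):=B(\be_x,\be_y),\qquad K(\mu):=B(S\mu,S\mu).
\]
Rescaling in \eqref{green} shows that, if $|x-y|=O(\ep)$, then
\begin{equation}\label{K}
\ka K(x,y)=K_0\big((x-y)/\ep\big)+K_0\big((x-y^*)/\ep\big)+o(1),
\end{equation}
where $K_0:=(U^+*\min\{U+1,1\})/\int U^+$. The function $K_0$ is continuous and positive, vanishes at infinity, and has $K_0(0)=1$.

We use two constants $R_1\in(R,2R)$ and $L>10R_1$, with $R_1-R$ small and $L$ large. They are fixed in Appendix~\ref{appA}, in terms of $\Om,a_0,a_1$. Let $D_x:=\Om\cap B_{R_1\ep}(x)$; the function $\be_x$ vanishes outside this set. Let $T_x$ be $\R^N$ if $x\in\Om$, and the tangent space of $\pOm$ if $x\in\pOm$. Define
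\[
A_x:=\{\xi\mapsto\alpha+t\cdot(\xi-x):\alpha\in\R,\ t\in T_x\},\qquad
Z_x:=\{\tau\in L^2(D_x):\tau\perp A_x\}.
\]
By the H\"older and Poincar\'e inequalities, any $\tau\in Z_x$ satisfies
\begin{equation}\label{poin}
\|\tau\|_1\le C\sqrt\ka\,\ep\|\tau\|,\qquad
|\ip\tau w|\le C\ep\|\tau\|\,\|\nabla w\|_{L^2(D_x)}.
\end{equation}

\begin{lemma}\label{coer}
Consider $O(1/\ka)$ points $x_i$, at mutual distances at least $L\ep$, each lying either on $\pOm$ or at distance at least $L\ep$ from it. If $\tau\in\bigoplus Z_{x_i}$ and $\ep$ is small, then
\[
B(\tau,\tau)\le-c_0\ep^2\|\tau\|^2,\qquad \|\tau\|_*\le C\ep\|\tau\|,
\]
where $c_0>0$ is independent of $R_1$ and $L$. Also, $\ip\tau w=o(\ep\|\tau\|)$ uniformly for $w$ in compact subsets of $H^1$.
\end{lemma}

\begin{proof}
The last two assertions follow from \eqref{poin}, since $\bigcup D_{x_i}$ has volume $O(\ep^2)$. They show that we may replace $G$ by $G_0$ in the first.

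By separation of variables, the eigenvalues of convolution with $\Gamma$ on $L^2(B_R)$ are $(j_{\alpha,1}/j_{\alpha+l-1,i})^2$, for $l\ge0$, $i\ge1$. Here $\alpha=N/2-1$, $l$ is the degree of the spherical harmonic, and $j_{\alpha,i}$ is the $i$th positive zero of the Bessel function of order $\alpha$. By interlacing, the form $B_0(\rho,\si):=\int\rho\,(\Gamma*\si-\si)$ on $L^2(B_R)$ has exactly one positive direction, and its kernel is spanned by the functions $\partial_jU$. Now $B_0(U^+,\tau)=\int\tau$, and non-zero elements of the kernel have non-zero first moments. Hence $B_0$ is negative definite on the orthogonal complement of the affine functions. By compactness,
\[
\int\tau\,(\Gamma*\tau)\le(1-c)\int\tau^2
\]
on this complement. By scaling, the same holds on $B_{R_1}$, with a smaller $c$, if $R_1-R$ is small.

For $\tau$ of mean zero we may replace $\Gamma$ here by the Neumann function of $B_{L/3}$, with a relative error tending to $0$ as $L\to\infty$. After rescaling we obtain, for $\tau_i\in Z_{x_i}$ and $w\in H^1$,
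\[
2\ip{\tau_i}w-\int_{\Om\cap B_{L\ep/2}(x_i)}|\nabla w|^2\le(1-2c_0)\ep^2\|\tau_i\|^2.
\]
When $x_i\in\pOm$ we first flatten the boundary and reflect evenly. The normal moment then vanishes, and the flattening causes relative errors $o(1)$. The balls $B_{L\ep/2}(x_i)$ are disjoint, so summing and taking $w=G_0\tau$ completes the proof.
\end{proof}

\begin{lemma}\label{one}
Suppose that either $x\in\pOm$ and $\ga=\ka/2$, or $\dist(x,\pOm)/\ep\to\infty$ and $\ga=\ka$. Then, uniformly on $\Om$,
\begin{equation}\label{profile}
\ep^2\ga\be_x=U_x^++o(1),\qquad \ga G\be_x=U_x+1+o(1).
\end{equation}
If $\rho=s\be_x+\tau\ge0$ with $\tau\in Z_x$, then
\begin{equation}\label{self}
B(\rho,\rho)\le s^2K(x,x)+o(s^2/\ga)-c_0\ep^2\|\tau\|^2,\qquad \ga K(x,x)\to1.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{profile} follows from \eqref{green}. Since $\int\tau=0$ and $\|\tau\|_1\le2s$, it gives
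$\ga B(\be_x,\tau)=-\ip{U_x^-}\tau+o(s)\le s\ip{U_x^-}{\be_x}+o(s)=o(s)$.
Now use Lemma~\ref{coer} and \eqref{K}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}

Both theorems rest on the following property of $J$. Homology is singular homology with coefficients in $\mathbb Z_2$.

\begin{prop}\label{key}
Let $r\ge1$. If $\ep$ is sufficiently small and $a\in[a_0,a_1]$, there exists $\theta=\theta(a,\ep)>0$ such that the inclusion
\[
\{u\in H^1:J(u)<0\}\subset\{u\in H^1:J(u)<\theta\|u\|^2\}
\]
induces a non-zero map on homology in at least $r$ positive degrees.
\end{prop}

The proof has three steps.
\begin{itemize}
\item[$(i)$] We define a max-min level $\ell(k,m)$ for $k$ free spikes and $m$ boundary spikes on the background $u=-1$.
\item[$(ii)$] Adding a spike raises the level by about $\ka$ or $\ka/2$, which is too coarse for our purpose. Exchanging one free spike for two boundary spikes lowers it by at most $o(\ka)$. However, exchanging all of them lowers it by a fixed amount. Hence some level $\ell(k,m)$ is negative and of size $o(\ka)$.
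\item[$(iii)$] For odd $m$ the corresponding configurations form a cycle in $\{J<0\}$. Near the top of this cycle we find a barrier of height $c\ka$ which links it.
\end{itemize}

\subsection{A reduced problem}

A {\em configuration} $X$ of type $(k,m)$ consists of masses $t_i\ge0$ and points $x_i\in\cOm$, $1\le i\le k+m$, with $x_i\in\pOm$ for $i>k$. The indices $i\le k$ are {\em free} and have weight $\ga_i:=\ka$. The others are {\em boundary} indices and have weight $\ga_i:=\ka/2$. Put
\[
\ga(X):=\sum\ga_i=(k+m/2)\ka,\qquad \mu=\mu_X:=\sum t_i\de_{x_i},
\]
and let $\cM_{k,m}$ be the set of these measures. An index $i$ is {\em bad} if $|x_i-x_j|<L\ep$ for some $j\ne i$, or if $i$ is free and $\dist(x_i,\pOm)<L\ep$. Let $n(X)$ be the number of bad indices.

An atom $x$ of $\mu$ is {\em isolated} if its distance from the other atoms is at least $L\ep$, and either $x\in\pOm$ or $\dist(x,\pOm)\ge L\ep$. Let $Z(\mu)$ be the sum of the spaces $Z_x$ over the isolated atoms. For $v\in V$ put
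\[
\cE(v,\rho):=\Phi(-1-v,\rho)=Q(v)-a|\Om|+2\ip{1+v}\rho-B(\rho,\rho).
\]
The quadratic part of $\cE$ is $q(v,\rho):=Q(v)+2\ip v\rho-B(\rho,\rho)$. Define the closed convex set
\[
\cC(\mu):=\big\{(v,\rho)\in V\times L^2:\ \|v\|_\infty\le\tfrac12,\ \rho\ge0,\
\rho-S((1+v)\mu)\in Z(\mu)\big\}.
\]
Thus $\rho$ is a sum of non-negative pieces, one for each atom $x$, supported in $\overline{D_x}$ and of mass $(1+v(x))\mu(\{x\})$. The factor $1+v$ will make $\cE$ convex on $\cC(\mu)$, although $Q$ may be indefinite on $V$.

On $\cC(\mu)$ the norm $\|\rho\|_1$ is bounded, and $\ip\rho{G\rho}\le\eta\|\rho\|^2+C_\eta\|\rho\|_1^2$ for every $\eta>0$. Hence $\cE$ is coercive there. It is also weakly lower semicontinuous, so we may define
\[
e(X)=e(\mu):=\min_{\cC(\mu)}\cE,\qquad \ell(k,m):=\sup_{\cM_{k,m}}e.
\]

We also need an element of $\cC(\mu)$ depending continuously on $\mu$. Define $P\mu\in V$ by $\ip{P\mu}v=\int v\,d\mu$ for $v\in V$. With a small constant $\eta_0>0$, fixed in Appendix~\ref{appA}, let
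\[
v_\mu:=-\frac{\eta_0P\mu}{1+|\mu|},\qquad
g_0(\mu):=\big(v_\mu,S((1+v_\mu)\mu)\big),\qquad e_0(\mu):=\cE(g_0(\mu))\ge e(\mu).
\]

\begin{prop}\label{uniform}
Consider configurations $X$ with $\ga(X)$ bounded.
\begin{itemize}
\item[$(a)$] We have $K(\mu)\ge c|\mu|^2$, $e_0(\mu)\le\ga(X)-a|\Om|+o(1)$, and
\begin{equation}\label{badloss}
2|\mu|-K(\mu)\le(1+o(1))\ga(X)-c\ka\,n(X).
\end{equation}
\item[$(b)$] Suppose that $\ga(X)-a|\Om|\to0$ and $e_0(\mu)\ge-o(1)$. Then
\[
\mu-a\,dx\to0,\qquad \sum|t_i-\ga_i|\to0,\qquad \ka\,(m+n(X))\to0.
\]
Moreover, for small $\ep$, all $v\in V$ and all $\tau\in Z(\mu)$,
\begin{gather}
\|S(v\mu)\|_*+\ep\|S(v\mu)\|\le C\|v\|,\label{Sbound}\\
q\big(v,S(v\mu)+\tau\big)\ge c\big(\|v\|^2+\ep^2\|\tau\|^2\big).\label{convex}
\end{gather}
\end{itemize}
\end{prop}

The proof is in Appendix~\ref{appA}. We call a sequence of configurations {\em regular} if $\ga(X)-a|\Om|\to0$ and $e(X)\ge-o(1)$. In this case $e_0(\mu)-e(\mu)\to0$ and $v_\mu\to0$. Hence, by \eqref{convex},
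\begin{equation}\label{vsmall}
\text{the minimiser $(v,\rho)$ of $\cE$ on $\cC(\mu)$ satisfies $v\to0$.}
\end{equation}
Note also that Lemma~\ref{pot} applies to $\mu$, and to $\rho$ whenever $(v,\rho)\in\cC(\mu)$, since $\rho-a(1+v)\to0$ as measures.

\subsection{Exchanging spikes}

\begin{lemma}\label{add}
To a regular $X$ one can add an index $i$, of either kind, so that the new configuration $X'$ satisfies $e(X')\ge e(X)+(1-o(1))\ga_i$.
\end{lemma}

\begin{proof}
The balls $B_{L\ep}(x_j)$ cover a volume $O(\ep^2)$ in $\Om$ and an area $O(\ep)$ in $\pOm$. By Lemma~\ref{pot}~$(a)$ there is a point $x$ outside these balls with $G\mu(x)\to0$. We can take $x\in\pOm$, or $\dist(x,\pOm)\ge\sqrt\ep$, as required. Add the mass $\ga_i$ at $x$.

Any element of $\cC(\mu_{X'})$ has the form $(v,\rho+\rho_x)$, where $(v,\rho)\in\cC(\mu)$ and $\rho_x$ is the piece at $x$, of mass $(1+v(x))\ga_i$. Condition \eqref{near} holds for $\mu$ at $x$, and hence for $\rho$ at any points of $D_x$. So $G\rho\to0$ uniformly on $D_x$, and \eqref{self} gives
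\[
\cE(v,\rho+\rho_x)-\cE(v,\rho)=2\ip{1+v-G\rho}{\rho_x}-B(\rho_x,\rho_x)
\ge\big((1+v(x))^2-o(1)\big)\ga_i.
\]
In particular $X'$ is regular, and the result follows from \eqref{vsmall}.
\end{proof}

Lemma~\ref{add} can be applied $o(1/\ka)$ times in succession with a uniform error term. Indeed, $e$ increases at each step, so the intermediate configurations are uniformly regular.

\begin{lemma}\label{max}
Let $X$ be regular, of type $(k,m)$, with $e(X)\ge\ell(k,m)-o(\ka)$. Then, uniformly in $i$$:$
\begin{itemize}
\item[$(a)$] $t_i/\ga_i\to1$, $\min_{j\ne i}|x_i-x_j|/\ep\to\infty$, and $\dist(x_i,\pOm)/\ep\to\infty$ if $i$ is free$;$
\item[$(b)$] if $(v,\rho)\in\cC(\mu)$ and $\rho_i$ is the piece at $x_i$, then $G(\rho-\rho_i)\to0$ uniformly on the set of points of $\Om$ for which $x_i$ is a nearest atom$;$
\item[$(c)$] deleting the index $i$ lowers $e$ by at most $(1+o(1))\ga_i$.
\end{itemize}
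\end{lemma}

\begin{proof}
Let $\mathcal I$ be either the set of all bad indices, or a single index if there are no bad ones. Let $X'$ be obtained by deleting $\mathcal I$, let $(v',\rho')$ be its minimiser, and put
\[
s_i:=(1+v'(x_i))t_i,\qquad \nu:=\sum_{i\in\mathcal I}s_i\de_{x_i}.
\]
All atoms of $X'$ are isolated atoms of $\mu$, so $(v',\rho'+S\nu)\in\cC(\mu)$. Hence
\begin{equation}\label{remove}
e(X)\le e(X')+2\ip{1+v'-G\rho'}{S\nu}-K(\nu).
\end{equation}
By Proposition~\ref{uniform}, $\#\mathcal I=o(1/\ka)$ and $|\nu|\to0$. Lemma~\ref{pot} therefore applies to $\rho'$, and $G\rho'\ge-o(1)$. It follows from \eqref{remove} that $X'$ is regular, so $v'\to0$. Also, restoring the deleted indices by means of Lemma~\ref{add} gives
\begin{equation}\label{restore}
e(X)+o(\ka)\ge\ell(k,m)\ge e(X')+(1-o(1))\sum_{i\in\mathcal I}\ga_i.
\end{equation}

Bad indices remain bad in the configuration which they form by themselves. So, for the first choice of $\mathcal I$, we may apply \eqref{badloss} to a multiple $(1+o(1))\nu$ in \eqref{remove}. This gives
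\[
e(X)\le e(X')+(1+o(1))\sum_{i\in\mathcal I}\ga_i-c\ka\,\#\mathcal I.
\]
Comparing with \eqref{restore} shows that there are no bad indices when $\ep$ is small.

Now take $\mathcal I=\{i\}$. Then
\[
(1-o(1))\ga_i\le e(X)-e(X')\le2s_i\big(1+o(1)-\ip{\be_{x_i}}{G\rho'}\big)-s_i^2K(x_i,x_i).
\]
Since $G\rho'\ge-o(1)$ and $\ga_iK(x_i,x_i)\ge1-o(1)$, this proves $(c)$. It also forces
\[
s_i/\ga_i\to1,\qquad \ga_iK(x_i,x_i)\to1,\qquad \ip{\be_{x_i}}{G\rho'}\to0.
\]
The first two limits and \eqref{K} give the first and last assertions in $(a)$. By the third, $G\rho'\to0$ at some point of $D_{x_i}$. Hence, by Lemma~\ref{pot}~$(b)$, condition \eqref{near} holds for $\mu-t_i\de_{x_i}$ at $x_i$. This gives the remaining assertion in $(a)$. Finally, if $x_i$ is a nearest atom to $x$, then $|x-y|\ge|x_i-x_j|/4$ for $y\in D_{x_j}$, $j\ne i$. So \eqref{near} holds for $\rho-\rho_i$ at $x$, which proves $(b)$.
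\end{proof}

\begin{prop}\label{tune}
For each fixed $r$ and small $\ep$ there are $r$ pairs $(k,m)$, with $m$ odd and with distinct values of $(N+1)k+Nm$, such that
\begin{equation}\label{tuned}
(k+m/2)\ka-a|\Om|\to0,\qquad -o(\ka)\le\ell(k,m)<0.
\end{equation}
\end{prop}

\begin{proof}
Take the cubic lattice of mesh $(\ka/a)^{1/N}$, which is much larger than $\ep$. Place a free mass $\ka$ at each lattice point of $\Om$ whose distance from $\pOm$ exceeds the mesh. Then $\mu-a\,dx\to0$. For $(v,\rho)\in\cC(\mu)$, Lemma~\ref{pot}~$(b)$ shows that $G(\rho-\rho_i)\to0$ on $D_{x_i}$, uniformly in $i$. By \eqref{self},
\[
\cE(v,\rho)\ge Q(v)-a|\Om|+a\|1+v\|^2-o(1)=\|\nabla v\|^2-o(1),
\]
so this configuration is regular. Using Lemma~\ref{add}, we add one boundary index and $o(1/\ka)$ free indices. This yields $k_0$ with $k_0\ka-a|\Om|\to0$ and $\ell(k_0,1)\ge0$.

Put $\ell_j:=\ell(k_0-j,1+2j)$ for $0\le j\le k_0$. The total weight is independent of $j$. Suppose that $j=j(\ep)$ satisfies $\ell_j\ge-o(1)$. Then $j\ka\to0$, by Proposition~\ref{uniform}~$(b)$, and in particular $j<k_0$. Take a configuration within $o(\ka)$ of the level $\ell_j$. Delete a free index, using Lemma~\ref{max}~$(c)$, and add two boundary indices, using Lemma~\ref{add}. We obtain
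\[
\ell_{j+1}\ge\ell_j-o(\ka).
\]
Let $j_0$ be the largest $j$ with $\ell_j\ge0$. Applying this argument $r$ times shows that $j=j_0+1,\dots,j_0+r$ give pairs satisfying \eqref{tuned}. Each exchange increases $(N+1)k+Nm$ by $N-1$.
\end{proof}

\subsection{A barrier}

Fix one of these pairs, and write $\ell=\ell(k,m)$ and $\cM=\cM_{k,m}$. Choose $\bar\mu=\sum\bar t_i\de_{\bar x_i}\in\cM$ with $e(\bar\mu)\ge\ell-\ka^2$, and let $(\bar v,\bar\rho)$ be its minimiser. Then Lemma~\ref{max} applies, and $e(\bar\mu)=o(\ka)$. Put
\[
D_i:=D_{\bar x_i},\qquad \widehat D_i:=\Om\cap B_{4R_1\ep}(\bar x_i),\qquad \Om':=\Om\setminus\bigcup D_i.
\]
For $v\in V$ and $\rho\ge0$ define
\[
d(v,\rho):=\|v-\bar v\|^2+\ep^2\|\rho-\bar\rho\|^2+\int_{\Om'}\rho.
\]
Let $P_i$ be the orthogonal projection onto $T_{\bar x_i}$, and let $\pi(x):=\int\xi\be_x(\xi)\,d\xi$. Define $\Pi=(\Pi_i)$, with values in a space of dimension $D:=(N+1)k+Nm$, by
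\[
\Pi_i(v,\rho):=\Big(\int_{\widehat D_i}\rho-(1+v(\bar x_i))\bar t_i,\ \
P_i\int_{\widehat D_i}\big(\xi-\pi(\bar x_i)\big)\rho(\xi)\,d\xi\Big).
\]
Thus $\Pi_i=0$ means that $\rho-S((1+v)\bar\mu)$ is orthogonal to $A_{\bar x_i}$ on $\widehat D_i$.

\begin{prop}\label{barrier}
There are constants $c_1,\de_1>0$ such that, for small $\ep$,
\[
\rho\ge0,\quad \Pi(v,\rho)=0,\quad d(v,\rho)\le\de_1\ka\quad\Longrightarrow\quad
\cE(v,\rho)\ge e(\bar\mu)+c_1d(v,\rho).
\]
\end{prop}

The proof is in Appendix~\ref{appB}. We decrease $\de_1$ so that $d(v,\rho)\le\de_1\ka$ implies $\int_{D_i}\rho>0$ for all $i$. This is possible since $\|\rho-\bar\rho\|_{L^1(D_i)}\le C\sqrt{\de_1}\,\ka$.

From now on $\ep$ is small and fixed. The set $\{\Pi=0,\ d=\de_1\ka\}$ is bounded, and $\cE\ge c_1\de_1\ka/2$ on it. So there exists $\theta\in(0,1/2)$ such that the cone
\[
\mathcal W:=\big\{(y,\rho):\rho\ge0,\ \Phi(y,\rho)<2\theta(\|y\|^2+\|\rho\|^2)\big\}
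\]
contains no point $(-1-v,\rho)$ with $(v,\rho)$ in this set. Define $\Psi:\mathcal W\to\R^D\cup\{\infty\}=S^D$ by
\[
\Psi\big(t(-1-v,\rho)\big):=\frac{\Pi(v,\rho)}{\de_1\ka-d(v,\rho)}\qquad\text{if $t>0$ and $d(v,\rho)<\de_1\ka$},
\]
and $\Psi:=\infty$ elsewhere. This map is continuous, by the choice of $\theta$ and because $0\notin\mathcal W$. In the next subsection we identify $(v,\rho)$ with $(-1-v,\rho)$.

\subsection{A cycle which links the barrier}\label{cycle}

Let $\widehat\cM$ be the one-point compactification of $\cM$. It is the suspension of $\{\mu\in\cM:|\mu|=1\}$. Near $\bar\mu$ it is a $D$-manifold, with coordinates
\[
\Pi^0(\mu):=\big(t_i-\bar t_i,\ P_i(x_i-\bar x_i)\big)_i.
\]

\begin{lemma}\label{fund}
There is a class in $H_D(\widehat\cM)$ which restricts to the generator of the local homology at $\bar\mu$.
\end{lemma}

\begin{proof}
Identify $(\cOm,\pOm)$ with a pair of compact polyhedra. The moments of degree at most $2(k+m)$ then embed $\cM$ as a semialgebraic cone. The measures with exactly $k'$ interior atoms and $m'$ boundary atoms form a semialgebraic subset of dimension $N(k'+m')+k'$, where $k'\le k$ and $k'+m'\le k+m$. By the semialgebraic triangulation theorem \cite[Theorem~9.2.1]{BCR}, $\widehat\cM$ has a finite triangulation compatible with these subsets.

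Dimension $D$ occurs only for $(k',m')=(k,m)$, and dimension $D-1$ only for $(k-1,m+1)$. Near a measure of the latter type, at most one of the $m+1$ boundary atoms can move into $\Om$. So $\cM$ is locally a union of $m+1$ half-spaces with a common boundary. As $m$ is odd, each $(D-1)$-simplex is a face of an even number of $D$-simplices. The sum of all $D$-simplices is the required cycle.
\end{proof}

We first extend $g_0$ to infinity. If $|\mu|$ is large, the second component $\rho$ of $g_0(\mu)$ has mass between $|\mu|/2$ and $3|\mu|/2$, and $B(\rho,\rho)\ge c|\mu|^2$. Fix $T$ large, so that $e_0<\ell$ for $|\mu|\ge T/2$. When $|\mu|=T$, join $g_0(\mu)$ to the point $(y,\rho)=(1,0)$ by first moving $y$ linearly to $1$, and then moving $\rho$ linearly to $0$. For large $T$ we have $\Phi<0$ and $\Psi=\infty$ along these paths. We use them to redefine $g_0$ along the rays $|\mu|\ge T$, and obtain a continuous map on $\widehat\cM$.

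\begin{lemma}\label{link}
There is a continuous map $g:\widehat\cM\to\{(y,\rho):\rho\ge0,\ \Phi<0\}$ such that $\Psi\circ g$ is non-zero on $H_D(\widehat\cM)$.
\end{lemma}

\begin{proof}
{\bf Construction.} Put $g:=g_0$ for $|\mu|\ge T$, and fix a metric on the compact set $\{|\mu|\le T\}$. On this set let $z(\mu)\in\cC(\mu)$ be the minimiser if $e_0(\mu)\ge\ell$, and $g_0(\mu)$ otherwise. Then $\cE(z(\mu))\le\ell$, and $z$ is bounded in $V\times L^2$.

If $\mu_j\to\mu$, any weak limit of elements of $\cC(\mu_j)$ lies in $\cC(\mu)$. Indeed, consider a convergent sequence of isolated atoms. If their masses tend to $0$, the corresponding corrections in $Z_x$ tend to $0$ in $L^1$. Otherwise the limit is an isolated atom of $\mu$ of the same kind (interior or boundary), and the conditions defining $Z_x$ pass to the limit.

Given $h>0$, a partition of unity gives a continuous map $g=g_h$, equal to $g_0$ on $|\mu|=T$, whose value at $\mu$ is a convex combination $\sum\chi_\alpha z_\alpha$ of values of $z$ at points within distance $h$ of $\mu$. We claim that if $h\to0$ and $\mu_h\to\mu$, then
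\begin{equation}\label{select}
\text{all weak limits of $g_h(\mu_h)$ lie in $\cC(\mu)$,}\qquad
\limsup\cE(g_h(\mu_h))\le\ell.
\end{equation}
The first part holds since $\cC(\mu)$ is closed and convex. For the second, use
\begin{equation}\label{combo}
\cE\Big(\sum\chi_\alpha z_\alpha\Big)=\sum\chi_\alpha\cE(z_\alpha)
-\frac12\sum\chi_\alpha\chi_{\alpha'}\,q(z_\alpha-z_{\alpha'}).
\end{equation}
If $e_0(\mu)<\ell$, then $z=g_0$ near $\mu$, and the differences $z_\alpha-z_{\alpha'}$ tend to $0$ in norm. Otherwise their weak limits are differences of elements of $\cC(\mu)$, on which $q\ge0$ by \eqref{convex}. As $q$ is weakly lower semicontinuous, \eqref{select} follows. In particular, $\Phi\circ g<0$ for small $h$.

\smallskip\noindent
{\bf Location of the zeros.} Suppose that $(v,\rho)\in\cC(\mu)$ and $d(v,\rho)\le\de_1\ka$. Then $\rho$ has mass in each $D_i$, so $\mu$ has an atom $x_i$ within $2R_1\ep$ of each $\bar x_i$. These are all the atoms of $\mu$. Those with $i\le k$ are interior, so the other $m$ lie on $\pOm$. With $s_i:=(1+v(x_i))t_i>0$, we have
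\begin{equation}\label{Pi}
\Pi_i(v,\rho)=\Big(s_i-(1+v(\bar x_i))\bar t_i,\ \
s_i\big[P_i(x_i-\bar x_i)+O(\ep|x_i-\bar x_i|)\big]\Big).
\end{equation}
For $i\le k$ the error term is zero. For $i>k$ it has two sources. First, $\pi(x)-x$ has Lipschitz constant $O(\ep)$ along $\pOm$, because the derivative of $y^*-y$ in a direction of $T_x$ is $O(\ep)$ when $|y-x|\le R\ep$. Secondly, the first moment of the correction in $Z_{x_i}$ is normal to $\pOm$ at $x_i$, and has length $O(\ep s_i)$.

By \eqref{Pi}, no convex combination of $\Pi(v,\rho)$ and $\Pi^0(\mu)$ vanishes unless $\mu=\bar\mu$. Indeed, the second components vanish only if $x_i=\bar x_i$, and the first components are then positive multiples of $t_i-\bar t_i$. It follows from \eqref{select}, and the weak lower semicontinuity of $d$, that the zeros of $\Psi\circ g_h$ converge to $\bar\mu$ as $h\to0$.

\smallskip\noindent
{\bf The degree.} Suppose that $h\to0$, $\mu_h\to\bar\mu$ and $g_h(\mu_h)\rightharpoonup z\in\cC(\bar\mu)$. Both $d$ and $\cE$ differ from $\ep^2\|\rho\|^2$ by weakly continuous functions. Also, $d(z)\le C(\cE(z)-e(\bar\mu))$, by \eqref{Sbound} and \eqref{convex}. Hence
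\[
\limsup d(g_h(\mu_h))\le d(z)+\ell-\cE(z)\le C(\ell-e(\bar\mu))\le C\ka^2<\de_1\ka.
\]
So there is a closed coordinate ball $\cO$ about $\bar\mu$ on which $d\circ g_h<\de_1\ka$ for all small $h$. For smaller $h$, all zeros of $\Psi\circ g_h$ lie in the interior of $\cO$. By \eqref{select} and the preceding step, the linear homotopy from $\Pi\circ g_h$ to $\Pi^0$ then has no zeros on $\partial\cO$. The degree of $\Psi\circ g_h$ on $\cO$ is therefore odd. So this map sends the class in Lemma~\ref{fund} to the generator of $H_D(S^D)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $(y,\rho)=g(\mu)$ put $u(\mu):=y+G\rho$. By \eqref{dual}, $J(u(\mu))\le\Phi(g(\mu))<0$. Conversely, for $u=y+w$ with $w\in W$, put $\Lambda(u):=(y,\ep^{-2}u^+)$. For any $\rho$,
\[
\|u\|^2\le\|y\|^2+2\|\rho\|^2+2Q(w-G\rho).
\]
So, by \eqref{dual}, $\Lambda$ maps $\{J(u)<\theta\|u\|^2\}$ continuously into $\mathcal W$. Since the left side of \eqref{dual} is convex in $\rho$, the segment from $g(\mu)$ to $\Lambda(u(\mu))$ lies in $\{\Phi<0\}$. Hence $\Psi\circ\Lambda\circ u$ is homotopic to $\Psi\circ g$, and the inclusion is non-zero on $H_D$. We apply this to each of the $r$ pairs in Proposition~\ref{tune}, and take the smallest $\theta$.
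\end{proof}

\subsection{Conclusion of the proofs}\label{concl}

Fix $a$ and $b$ as in Proposition~\ref{key}. Let $F(x,\xi):=\int_0^\xi f(x,t)\,dt$ and
\[
I(u):=\tfrac12J(u)-\int_\Om F(x,u),\qquad Y:=\{u\in H^1:J(u)\ge\theta\|u\|^2\}.
\]
On $Y$ we have $J(u)\ge c\|u\|_{H^1}^2$, so $\inf_YI>-\infty$ by $(f1)$. By Proposition~\ref{key}, there is a compact set $\mathcal K\subset\{J<0\}$ which is not contractible in $H^1\setminus Y$. Replacing $\mathcal K$ by a large multiple, we have $\max_{\mathcal K}I<\inf_YI$. Let $\mathcal H$ be the set of homotopies in $H^1$ from the inclusion of $\mathcal K$ to a constant map. Each of these meets $Y$, so
\begin{equation}\label{minimax}
c(I):=\inf_{H\in\mathcal H}\max I\circ H\ge\inf_YI>\max_{\mathcal K}I.
\end{equation}
By the minimax principle \cite[Theorem~2.8]{WIL}, there are $u_j$ with $I(u_j)\to c(I)$ and $I'(u_j)\to0$.

We use two standard consequences of $(f1)$ and the compactness of $H^1\subset L^2$. Bounded Palais-Smale sequences have convergent subsequences. Also, if $I'(u_j)$ is bounded and $\|u_j\|_{H^1}\to\infty$, then a subsequence of $u_j/\|u_j\|_{H^1}$ converges in $H^1$ to an eigenfunction $\varphi$.

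\begin{proof}[Proof of Theorem~\ref{main}]
{\bf Cases (A) and (B).} It suffices to show that $(u_j)$ is bounded. In case (A) this holds because there are no eigenfunctions. In case (B), an unbounded subsequence would give, by $(f2)$ and dominated convergence,
\[
0=\lim\frac{I'(u_j)u_j-2I(u_j)}{\|u_j\|_{H^1}}
=\lim\int_\Om\frac{2F(x,u_j)-f(x,u_j)u_j}{\|u_j\|_{H^1}}=\mathcal L(\varphi),
\]
contrary to the hypothesis.

\smallskip\noindent
{\bf Case (C).} An eigenfunction satisfies $b\int\varphi^+=a\int\varphi^-$, and hence $\int\varphi<0$. So, given $s_0>0$, there is $M$ such that
\begin{equation}\label{apriori}
\|I'(u)\|_*\le s_0|\Om|^{1/2}+1\quad\Longrightarrow\quad
\|u\|_{H^1}\le M\Big(1+\max\Big\{0,-\int_\Om u\Big\}\Big).
\end{equation}
Choose $\psi\in C^1(\R)$ with $\psi\ge0$, $0\le\psi'\le1$, and $\psi'=1$ on $[-M|\Om|^{1/2},\infty)$. For $|s|<s_0$ put
\[
I_s(u):=I(u)+sp(u),\qquad p(u):=\psi\Big(-\int_\Om u\Big).
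\]
By \eqref{apriori}, $\psi'(-\int u)=1$ at any critical point of $I_s$, so such a point solves the problem with $f+s$. We can choose $\mathcal K$ so that \eqref{minimax} holds for all these $I_s$. The function $c(s):=c(I_s)$ is non-decreasing, and so is differentiable almost everywhere.

Let $s$ be a point of differentiability. For small $t>0$ there is $H_t\in\mathcal H$ with $\max I_{s+t}\circ H_t\le c(s)+Ct$. On the image of $H_t$ we have $I_s\le c(s)+Ct$, and $p\le C+1$ wherever $I_s\ge c(s)-t$. Suppose that $I_s$ has no critical point. By \eqref{apriori} and compactness, $\|I_s'\|_*$ is bounded away from $0$ on the unit neighbourhood of $\{p\le C+1\}$. The deformation lemma \cite[Lemma~2.3]{WIL} then gives $\eta>0$ and a continuous map which fixes $\mathcal K$, does not increase $I_s$, and sends $\{p\le C+1,\ I_s\le c(s)+\eta\}$ into $\{I_s\le c(s)-\eta\}$. Composing it with $H_t$, for small $t$, contradicts the definition of $c(s)$. As $s_0$ was arbitrary, (C) follows.
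\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
{\bf Case (A).} For small $\ep$, Proposition~\ref{uniform}~$(a)$ gives $e_0<\de|\Om|/2$ on $\cM_{k+1,m}$. The argument using \eqref{combo} shows that, for small $h$, we have $\cE<\de|\Om|$ along the linear homotopy from $g$ to $g_0$ on $\{|\mu|\le T\}$. The corresponding functions $u=y+G\rho$ have mean $-1$, so they satisfy $J(u)<\de\|u\|^2$.

If $T$ was chosen large enough, $g_0$ extends to $\widehat\cM_{k+1,m}$ with the same property. The homotopy $\mu\mapsto\mu+t\de_x$, $0\le t\le\infty$, with $x$ fixed, contracts $\widehat\cM_{k,m}$ in this space. Thus our non-zero class in $H_D(\{J<0\})$ vanishes in $\{J(u)<\de\|u\|^2\}$. The restriction of $J$ to $\{\|u\|=1\}$ satisfies the Palais-Smale condition, so it must have a critical value $t\in[0,\de]$. This means that $(a+t,b+t)\in\Si$.

\smallskip\noindent
{\bf Case (B).} Let $f=h$. For large $M$, the set $\{I\le-M\}$ is disjoint from $Y$, and contains all large multiples of any given compact subset of $\{J<0\}$. By Proposition~\ref{key}, $H_*(H^1,\{I\le-M\})$ has dimension at least $r$.

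Let $V_b$ be the span of the Neumann eigenfunctions with eigenvalues at most $b$, and write $h=h'+h''$ with $h'\in V_b$, $h''\perp V_b$. The functional $I$ is uniformly convex in the directions orthogonal to $V_b$. Minimising in these directions gives a function $\widetilde I(y)-\ip{h'}y$ on $V_b$, where $\widetilde I$ is independent of $h'$ and has a Lipschitz gradient. This reduction preserves critical points, the Palais-Smale condition (which holds since $(a,b)\notin\Si$), and the homotopy types of sublevel sets.

By Rademacher's theorem and the area formula, for almost every $h'$ the map $\nabla\widetilde I$ has an invertible derivative at each preimage of $h'$. The critical points are then isolated, and hence finite in number. Each remains uniformly isolated along the linear homotopy to its quadratic Taylor polynomial, so its critical groups have total dimension $1$. The Morse inequalities now give at least $r$ critical points. See \cite[Chapter~8]{MW} for these inequalities and for the continuity of critical groups.
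\end{proof}

\appendix

\section{Proof of Proposition~\ref{uniform}}\label{appA}

\noindent$(a)$
Let $\chi_{ij}:=1$ if $i\ne j$ and $|x_i-x_j|\le2L\ep$, or if $i=j$ is free and $\dist(x_i,\pOm)<L\ep$. Otherwise let $\chi_{ij}:=0$. For fixed $M>0$ the kernel $G_M:=\min\{G,M\}$ is continuous. Define $H_{ij}$ by
\begin{equation}\label{H}
K(x_i,x_j)=\de_{ij}/\ga_i+G_M(x_i,x_j)+H_{ij}.
\end{equation}
Then
\begin{equation}\label{Hlow}
H_{ij}\ge c\chi_{ij}/\ka-o(1)-o(1/\ka)\,\de_{ij}.
\end{equation}
For $|x_i-x_j|\le2L\ep$ this follows from \eqref{K}. For the other pairs it holds because $\be_{x_i}$ and $\be_{x_j}$ have disjoint supports and $G\ge G_M$.

Let $\nu=\sum s_i\de_{x_i}$ with arbitrary $s_i\ge0$, and put $E_M:=\iint G_M\,d\nu\,d\nu$. We have $|\nu|^2\le\ga(X)\sum s_i^2/\ga_i$. Dini's theorem, on the compact set of probability measures, shows that $E_M\ge-\eta_M|\nu|^2$, where $\eta_M\to0$ as $M\to\infty$. Summing \eqref{H}, both for the given $M$ and for arbitrarily large $M$, we obtain
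\begin{equation}\label{Klow}
K(\nu)\ge(1-o(1))\sum\frac{s_i^2}{\ga_i}+\frac c\ka\sum\chi_{ij}s_is_j+E_M^+.
\end{equation}
In particular $K(\nu)\ge c|\nu|^2$. With $c$ as in \eqref{Klow}, define
\[
\mathcal D:=\sum\frac{(s_i-\ga_i)^2}{\ga_i}+\frac c\ka\sum\chi_{ij}s_is_j.
\]
Both $|\nu|$ and $\sum s_i^2/\ga_i$ are at most $2\mathcal D+2\ga(X)$. So \eqref{Klow} gives
\begin{equation}\label{deficit}
2|\nu|-K(\nu)\le(1+o(1))\ga(X)-\tfrac12\mathcal D-E_M^+.
\end{equation}

If $\chi_{ij}=1$, the terms of $\mathcal D$ involving only $i$ and $j$ sum to at least $c\ka$. Indeed, either one of the masses is less than half its weight, or $s_is_j\ge\ka^2/16$. Take a maximal family of disjoint pairs $i\ne j$ with $\chi_{ij}=1$. If an unpaired point is within $L\ep$ of another point, the latter is paired. No two unpaired points have the same such neighbour, by maximality. So the number of indices having a neighbour within $L\ep$ is at most four times the number of pairs. Hence $\mathcal D\ge c\ka\,n(X)$, which proves \eqref{badloss}.

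Now take $\nu=(1+v_\mu)\mu$. For $\eta_0$ small, we have $\|v_\mu\|_\infty\le1/2$ and
\[
Q(v_\mu)+2\int v_\mu\,d\nu\le(C\eta_0^2-2\eta_0)\frac{\|P\mu\|^2}{1+|\mu|}
\le-\eta_0\frac{\|P\mu\|^2}{1+|\mu|}.
\]
Since $\ip{v_\mu}{S\nu}=\int v_\mu\,d\nu+O(\ep|\nu|)$, inequality \eqref{deficit} yields
\begin{equation}\label{e0}
e_0(\mu)\le\ga(X)-a|\Om|+o(1)-\tfrac13\mathcal D-E_M^+-\eta_0\frac{\|P\mu\|^2}{1+|\mu|}.
\end{equation}
This completes the proof of $(a)$.

\medskip\noindent$(b)$
We keep this $\nu$. By \eqref{e0}, the quantities $\mathcal D$, $E_M^+$ and $P\mu$ tend to $0$. Hence $v_\mu\to0$, $\sum|t_i-\ga_i|\to0$ and $\ka\,n(X)\to0$. Any limit $\nu_\infty$ of $\nu$ satisfies $\iint G_M\,d\nu_\infty\,d\nu_\infty\le0$ for every $M$, and $P\nu_\infty=0$. It therefore has constant density, so $\mu-a\,dx\to0$. In particular $\mu(\pOm)\to0$, and so $m\ka\to0$. Also, $e_0(\mu)\to0$ gives $K(\nu)-a|\Om|\to0$.

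In the rest of the proof $C$ is independent of $R_1$ and $L$, provided that $\ep$ is small in terms of these constants. Let $v\in V$ and $\si:=S(v\mu)$. Since $\mathcal D\to0$,
\begin{equation}\label{squares}
\frac1\ka\sum_{|x_i-x_j|\le2L\ep}s_is_j\le C.
\end{equation}
Hence $\ep\|S\nu\|\le C$. As $K(\nu)$ is bounded, so is $\ip{S\nu}{GS\nu}$, and thus $\|S\nu\|_*\le C$. Since $|\si|\le C\|v\|S\nu$, this proves \eqref{Sbound}.

Summing \eqref{H} gives $\sum H_{ij}s_is_j=-E_M+o(1)$. By \eqref{Hlow}, the same holds for $\sum|H_{ij}|s_is_j$. This quantity tends to $0$ when $\ep\to0$ and then $M\to\infty$. Summing \eqref{H} against $v(x_i)v(x_j)t_it_j$, and using $Gv=0$, we obtain $B(\si,\si)=a\|v\|^2+o(\|v\|^2)$. Therefore
\begin{equation}\label{qv}
q(v,\si)=\|\nabla v\|^2+o(\|v\|^2).
\end{equation}

It remains to estimate the cross term. Write $\tau=\sum\tau_x$, summed over the isolated atoms, and put $t_x:=\mu(\{x\})$ and $\si_x:=v(x)t_x\be_x$. By \eqref{squares}, $\sum t_x^2/\ka\le C$. By Lemma~\ref{coer},
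\begin{equation}\label{cross}
B(\si,\tau)-\ip v\tau=\sum\ip{(G_0-\ep^2)\si_x}{\tau_x}+\sum\ip{w_x}{\tau_x}+o(\|v\|\ep\|\tau\|),
\end{equation}
where $w_x:=G_0(\si-\si_x)$.

On $D_x$ we have $U_x^-\le C(R_1-R)$. By \eqref{green}, as in \eqref{profile}, the oscillation of $\ka(G_0-\ep^2)\be_x$ on $D_x$ is at most $C(R_1-R+L^{2-N})$. The term $L^{2-N}$ accounts for the reflection of an interior atom. By \eqref{poin} and the Cauchy-Schwarz inequality, the first sum in \eqref{cross} is bounded by $C(R_1-R+L^{2-N})\|v\|\ep\|\tau\|$.

On $\Om_x:=\Om\cap B_{L\ep/2}(x)$, the function $\Delta w_x$ is a constant of size $O(\|v\|)$, and $w_x$ satisfies the Neumann condition on $\pOm$. The gradient estimate gives
\[
\int_{D_x}|\nabla w_x|^2\le CL^{-N}\int_{\Om_x}|\nabla w_x|^2+CL^2\ep^{N+2}\|v\|^2.
\]
The sets $\Om_x$ are disjoint, so
\[
\sum\int_{\Om_x}|\nabla w_x|^2\le C\|\si\|_*^2+C\sum\|\si_x\|_*^2\le C\|v\|^2.
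\]
By \eqref{poin}, the second sum in \eqref{cross} is bounded by $CL^{-N/2}\|v\|\ep\|\tau\|$. Combining these estimates with \eqref{qv} and Lemma~\ref{coer}, we find
\[
q(v,\si+\tau)\ge\tfrac12\|\nabla v\|^2+c_0\ep^2\|\tau\|^2-C(R_1-R+L^{-1})\|v\|\,\ep\|\tau\|.
\]
Since $v$ has mean zero, \eqref{convex} follows on fixing $R_1-R$ small and $L$ large.
\hfill$\Box$

\section{Proof of Proposition~\ref{barrier}}\label{appB}

We first describe the minimiser. Write
\[
\bar\rho=\sum\rho_i,\qquad \rho_i=s_i\be_{\bar x_i}+\tau_i,\qquad \bar u:=-1-\bar v+G\bar\rho,
\]
with $\tau_i\in Z_{\bar x_i}$. By Lemma~\ref{max} and \eqref{vsmall}, $s_i/\ga_i\to1$. On the set of points for which $\bar x_i$ is a nearest atom,
\begin{equation}\label{cell}
\bar u=-1+G\rho_i+o(1).
\end{equation}
All estimates are uniform in $i$. Minimality, Lemma~\ref{max}~$(b)$ and \eqref{self} give
\[
0\ge\cE(\bar v,\bar\rho)-\cE(\bar v,\bar\rho-\tau_i)\ge c_0\ep^2\|\tau_i\|^2-o(\ka).
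\]
So, in the variable $(\xi-\bar x_i)/\ep$, the functions $\ep^2\bar\rho-U^+$ and $\bar u-U$ tend to $0$ in $L^2$ on the rescaled set $D_i$.

The derivative of $\cE$ with respect to $\rho$ at the minimiser is $2(\ep^2\bar\rho-\bar u)$. The $A_{\bar x_i}$-moments of $\rho_i$ lie in the interior of the cone of moments of non-negative functions on $D_i$, because a non-zero affine function vanishes only on a null set. Hence there is a Lagrange multiplier $p_i\in A_{\bar x_i}$ such that
\begin{equation}\label{kkt}
\ep^2\bar\rho=(\bar u-p_i)^+\quad\text{on }D_i.
\end{equation}
By the $L^2$ convergence, $p_i\to0$ in measure on the rescaled set $\Om\cap B_{R\ep/2}(\bar x_i)$. As $p_i$ is affine, $p_i\to0$ uniformly on $D_i$.

By \eqref{cell} and \eqref{kkt}, the rescaled function $w_i=\ep^2\rho_i$ satisfies $0\le w_i\le C|\cdot|^{2-N}*w_i$, and it has uniformly bounded support. Finitely many applications of Young's inequality bound it in $L^\infty$. Hence $w_i-U^+\to0$ in every $L^p$, $p<\infty$. It follows from \eqref{profile} and \eqref{cell} that $\bar u=U_{\bar x_i}+o(1)$ uniformly where $\bar x_i$ is a nearest atom. In particular, there is $c_2>0$ with
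\begin{equation}\label{signs}
\bar u\le-c_2\ \text{ on }\Om',\qquad \ep^2\bar\rho\ge c_2\ \text{ on }\Om\cap B_{R\ep/2}(\bar x_i).
\end{equation}

Now let $(v,\rho)$ be as in the proposition. Put $w:=v-\bar v$, and let $\omega\ge0$ be the restriction of $\rho$ to $\Om'$. Choose $\zeta_i$, supported in $\Om\cap B_{R\ep/2}(\bar x_i)$, having the same $A_{\bar x_i}$-moments as the restriction of $\omega$ to $\widehat D_i$, and with $|\zeta_i|\le C\ep^{-N}\int_{\widehat D_i}\omega$. Let $\zeta:=\sum\zeta_i$. Since $\Pi(v,\rho)=0$,
\[
\rho-\bar\rho=\si+\omega-\zeta,\qquad\text{where }\ \si=S(w\bar\mu)+\tau,\quad \tau\in Z(\bar\mu).
\]
Put
\[
d_1:=\|w\|^2+\ep^2\|\tau\|^2,\qquad d_2:=\|\omega\|_1+\ep^2\|\omega\|^2\le\de_1\ka.
\]
Then $\|\zeta\|_1\le C\|\omega\|_1$ and $\ep^2\|\zeta\|^2\le C\|\omega\|_1^2/\ka\le C\de_1d_2$. The Sobolev and H\"older inequalities give
\begin{equation}\label{interp}
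\|\omega-\zeta\|_*^2\le C\|\omega-\zeta\|_1^{4/N}\|\omega-\zeta\|^{2-4/N}
\le Cd_2(d_2/\ka)^{2/N}\le C\de_1^{2/N}d_2.
\end{equation}

We expand the quadratic function $\cE$ about $(\bar v,\bar\rho)$. For small $t>0$, the function
\[
\bar\rho+t\si=(1-t)\bar\rho+t(\rho-\omega)+t\zeta
\]
is non-negative, by \eqref{signs}. So $(\bar v+tw,\bar\rho+t\si)\in\cC(\bar\mu)$, and the derivative of $\cE$ in the direction $(w,\si)$ is non-negative. By \eqref{kkt} and \eqref{signs}, the derivative in the direction $(0,\omega-\zeta)$ is
\[
-2\ip{\bar u}\omega+2\sum\ip{p_i}{\zeta_i}\ge c_2\|\omega\|_1.
\]
For the quadratic term, note that $\omega$ vanishes on $\bigcup D_i$, while $\si$ and $\zeta$ vanish on $\Om'$. Also, $\|\si\|_*^2+\ep^2\|\si\|^2\le Cd_1$, by \eqref{Sbound} and Lemma~\ref{coer}. Hence \eqref{convex} and \eqref{interp} give
\[
q(w,\si+\omega-\zeta)\ge cd_1+\ep^2\|\omega\|^2-C\de_1^{1/N}(d_1+d_2).
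\]
For $\de_1$ sufficiently small, we conclude that
\[
\cE(v,\rho)-e(\bar\mu)\ge c(d_1+d_2)\ge c_1d(v,\rho).
\]
\hfill$\Box$

\end{document}
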